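\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools,cite}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Suc}{\mathsf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Optimal Rounding of Non-Signaling Protocols\\for Channel Interconversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the simulation of one noisy channel by a single use of another, with success measured by one minus the worst-case total variation distance. The standard converse for this task is a linear program over non-signaling protocols. Sharp roundings of this program were known when one of the two channels is noiseless. We solve the rounding problem for arbitrary finite channels. Shared randomness always attains at least $1/2$ of the non-signaling success probability, and a code within any fixed margin of this guarantee can be found in polynomial time. The constant $1/2$ is optimal: there are conversions that entanglement performs exactly while shared randomness succeeds with probability at most $1/2+\epsilon$, and it is NP-hard to distinguish shared-randomness success probability $1$ from $1/2+\epsilon$. If the code may also use a noiseless channel with $L$ symbols, the optimal guarantee tends to $1-1/e$ as $L\to\infty$, whereas it tends to $1$ for channel coding and for channel simulation. We also prove that channel simulation is NP-hard to approximate beyond $1-1/e$, which answers a question of Oufkir, Fawzi and Berta. Our codes are Poisson matching codes. For the factor $1/2$, the decoder uses the posterior of the channel input conditioned on the success of the non-signaling protocol.
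\end{abstract}

\section{Introduction}

Shannon \cite{shannon} asked when one noisy channel can be made to behave like another by means of an encoder, a decoder and shared randomness. The quantitative form of this question is \emph{channel interconversion} \cite{raginsky,clmw}: given a resource channel $W$ and a target channel $V$, how well can one use of $W$ reproduce $V$ on every input? Channel coding is the case of a noiseless target, and channel simulation is the case of a noiseless resource. For long blocks of memoryless channels, a channel code followed by a simulation code attains the ratio of the capacities \cite{bsst}. In the one-shot setting this concatenation can be wasteful, because the noise of $W$ may be useful for producing the noise of $V$. For example, every channel simulates itself exactly.

The standard converse gives the encoder and decoder an arbitrary non-signaling box, which turns the optimization into a linear program \cite{clmw}. For channel coding, this program is the meta-converse of Polyanskiy, Poor and Verd\'u \cite{ppv,matthews}. A \emph{rounding} converts a solution of the program into an ordinary code and bounds the loss. It thus measures the slack in the converse, limits the benefit of entanglement, and gives an approximation algorithm. We determine the optimal loss in rounding when both channels are noisy.

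Write $\Suc_{\SR}(W,V)$, $\Suc_{\EA}(W,V)$ and $\Suc_{\NS}(W,V)$ for the optimal success probabilities with shared randomness, entanglement and non-signaling assistance. Let $\id_L$ be the noiseless channel with $L$ symbols, and define the \emph{rounding ratio}
\begin{align}
c_L\coloneqq\inf_{W,V}\frac{\Suc_{\SR}(W\otimes\id_L,V)}{\Suc_{\NS}(W,V)},\label{cL}
\end{align}
where the infimum is over all finite channels. Our main results are
\begin{align*}
c_1=\frac12\qquad\text{and}\qquad 1-\frac1e-\frac4{\sqrt L}\le c_L\le1-\frac1e\quad\text{for every }L\ge1.
\end{align*}
Entanglement already realizes the full gap in $c_1$, and no polynomial-time algorithm has a guarantee above $1/2$ unless $\mathrm P=\mathrm{NP}$.

\subsection{Related Work and Contributions}

Barman and Fawzi \cite{bf} rounded the non-signaling program for channel coding with the factor $1-1/e$. They showed that this factor is tight for non-signaling boxes and NP-hard to improve. Oufkir, Fawzi and Berta \cite{ofb} obtained the same tight factor for channel simulation and left the corresponding hardness result open. In both problems, a large constant slack in the number of messages brings the factor arbitrarily close to $1$.

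For two noisy channels, the closest results are asymptotic. Oufkir, Yao and Berta \cite{oyb} found the strong converse exponent for memoryless channels and showed that it is the same for all three kinds of assistance. Oufkir and Berta \cite{ob} found the second-order rate under non-signaling assistance and proved that shared randomness can be strictly worse. They point out that the roundings of \cite{bf,ofb} do not cover protocols that retain a noisy resource. They also suggest Poisson matching as an alternative to concatenation, noting that it would have to reproduce the output law uniformly over the inputs. Theorems \ref{thm:half} and \ref{thm:side} give roundings of this kind, and Theorems \ref{thm:side} and \ref{thm:tight} show that their constants are optimal.

Our code uses the Poisson functional representation \cite{lieg} in the manner of the source-channel code of Li and Anantharam \cite[Theorem 4]{lia}. Mahmood, Viswanathan and Du \cite[Proposition 1]{mvd} analyzed that code with an arbitrary decoder-side kernel in place of the true posterior, and our proofs need this freedom. We compare information densities through the map between binary experiments induced by a non-signaling box \cite[Lemma 24]{oyb}. The new steps are the choice of the two kernels by conditioning on success, a symmetrization that yields the constant $1/2$, and the allocation across message sizes that yields $1-1/e$.

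The channels showing that $1/2$ is optimal come from a variant of Feige's coverage reduction \cite{feige}. We combine it with Khot's smoothing of two-prover games \cite{khot} and with the color symmetry used in \cite{fhks}. Coverage bounds alone do not suffice here, since two hard channels may be convertible into each other by uncoded transmission. Lemma \ref{lem:two} excludes this by making the two channels structurally different. The same construction proves the hardness result asked for in \cite{ofb}. It also shows that the entanglement advantage in one-shot channel coding, studied in \cite{prevedel,hmsw}, can approach the upper bound $e/(e-1)$ of \cite{bf}.

Section \ref{sec:prelim} contains the definitions and the one-shot code. Section \ref{sec:round} presents the rounding theorems, and Section \ref{sec:opt} presents the results on entanglement and hardness. Section \ref{sec:concl} concludes. The remaining proofs are in Appendices \ref{app:prop}--\ref{app:constr}.

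\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Basic Definitions}

All alphabets are finite, logarithms are natural, $[n]\coloneqq\{1,\dots,n\}$ and $(x)^+\coloneqq\max\{x,0\}$. The resource $W$ is a channel from $\mathcal X$ to $\mathcal Y$, and the target $V$ is a channel from $\mathcal S$ to $\mathcal Z$. In algorithmic statements, channels are given as matrices with rational entries.

\begin{definition}
A \emph{non-signaling (NS) protocol} is a conditional distribution $N(x,z|s,y)$ whose marginals have the form
\begin{align}
\sum_zN(x,z|s,y)=N_X(x|s),\qquad\sum_xN(x,z|s,y)=N_Z(z|y).\label{ns}
\end{align}
It induces the channel $(N\circ W)(z|s)\coloneqq\sum_{x,y}N(x,z|s,y)W(y|x)$. The protocol is \emph{entanglement-assisted (EA)} if $x$ and $z$ are the outcomes of local measurements, chosen by $s$ and $y$ respectively, on a shared quantum state. It is a \emph{shared-randomness (SR) code} if it is a mixture of deterministic codes $x=f(s)$, $z=g(y)$.
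\end{definition}

\begin{definition}
The \emph{success probability} of a protocol with induced channel $\widehat V$ is
\begin{align*}
\min_s\sum_z\min\{V(z|s),\widehat V(z|s)\}=1-\max_s\|V(\cdot|s)-\widehat V(\cdot|s)\|_{\mathrm{TV}}.
\end{align*}
For $\mathsf A\in\{\SR,\EA,\NS\}$, its supremum over protocols of type $\mathsf A$ is denoted by $\Suc_{\mathsf A}(W,V)$.
\end{definition}

We have $0<\Suc_{\SR}\le\Suc_{\EA}\le\Suc_{\NS}$. The SR and NS suprema are attained, and the latter is the value of a linear program. Shannon's relation ``$W$ includes $V$'' means that $\Suc_{\SR}(W,V)=1$.

\subsection{One-Shot Poisson Codes}

\begin{definition}\label{def:code}
Fix distributions $P_X$ and $Q_Z$, a kernel $F(z|s)$ with $F(\cdot|s)\ll Q_Z$ for every $s$, and a kernel $K(x|y)$. The \emph{$(P_X,Q_Z,F,K)$ Poisson code} uses independent unit-mean exponential variables $\{E_{x,z}\}$ as shared randomness and operates as follows, with the convention $E/0=\infty$.
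\end{definition}

\textbf{Encoder Operation:} Given $s$, transmit the first component of
\begin{align*}
\argmin_{(x,z)}\frac{E_{x,z}}{P_X(x)F(z|s)}.
\end{align*}

\textbf{Decoder Operation:} Given $y$, output the second component of
\begin{align*}
\argmin_{(x,z)}\frac{E_{x,z}}{K(x|y)Q_Z(z)}.
\end{align*}

\begin{proposition}[{cf.\ \cite[Theorem 4]{lia}, \cite[Proposition 1]{mvd}}]\label{prop:code}
Let $\widehat V$ be the channel induced by the $(P_X,Q_Z,F,K)$ Poisson code. If $F(z|s)>0$, then with $\Gamma(s,z)\coloneqq F(z|s)/Q_Z(z)$,
\begin{align}
\widehat V(z|s)\ge F(z|s)\sum_{x,y}P_X(x)W(y|x)\,\frac{K(x|y)}{K(x|y)+\Gamma(s,z)P_X(x)},\label{pointwise}
\end{align}
where the sum is over the pairs with $P_X(x)>0$.
\end{proposition}
\textit{Proof:} See Appendix \ref{app:prop}.

\section{Rounding Results for Arbitrary Channels}\label{sec:round}

\begin{theorem}[Rounding without extra communication]\label{thm:half}
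For all channels $W$ and $V$,
\begin{align*}
\Suc_{\SR}(W,V)\ge\tfrac12\,\Suc_{\NS}(W,V).
\end{align*}
Moreover, given $W$, $V$ and $\epsilon>0$, a mixture of Poisson codes with success probability at least $(\frac12-\epsilon)\Suc_{\NS}(W,V)$ can be computed in time polynomial in $1/\epsilon$ and the size of the input.
\end{theorem}
\textit{Proof:} See Appendix \ref{app:half}. The proof constructs, for each prior on $\mathcal S$, a Poisson code that meets the bound on average. It then mixes these codes so that the bound holds for every input.

\begin{theorem}[Rounding with a side channel]\label{thm:side}
Let $L\ge1$ be an integer.
\begin{enumerate}
\item[(a)] For all $W$ and $V$, we have $\Suc_{\SR}(W\otimes\id_L,V)\ge\big(1-\frac1e-\frac4{\sqrt L}\big)\Suc_{\NS}(W,V)$.
\item[(b)] For every $\epsilon>0$ there are $W$ and $V$ with $\Suc_{\NS}(W,V)=1$ and $\Suc_{\SR}(W\otimes\id_L,V)\le1-\frac1e+\epsilon$.
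\end{enumerate}
\end{theorem}
\textit{Proof:} See Appendix \ref{app:side}.

\subsection{Discussion of Theorems \ref{thm:half} and \ref{thm:side}}

Theorem \ref{thm:half} assumes no product structure. Along any sequence of channel pairs, with or without memory, the SR, EA and NS success probabilities agree up to a factor of $2$. Hence they have the same strong converse exponent whenever one exists, as shown in \cite{oyb} for memoryless channels. They also have subexponential prefactors of the same order.

The constant $1/2$ has a simple origin. Let $p=\Suc_{\NS}(W,V)$. We take $F$ and $K$ to be conditional laws of the NS protocol given that it succeeds. Averaged over a prior, the bound \eqref{pointwise} then gives success probability at least $p\,\E[\Lambda/(\Gamma+\Lambda)]$, where $\Lambda$ is a likelihood ratio for the resource and is independent of $\Gamma$. The non-signaling constraints show that replacing $\Lambda$ by an independent copy $\Gamma'$ of $\Gamma$ cannot increase this expectation. Finally, $\E[\Gamma'/(\Gamma+\Gamma')]=1/2$ by symmetry.

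With a factor $L$ of slack in the number of messages, the known guarantees are $L(1-e^{-1/L})$ for coding \cite{bf} and $1-e^{-L}$ for simulation \cite{ofb}. Theorem \ref{thm:side} shows that interconversion behaves differently. A non-signaling box can match the information density of the target to the realized information density of the resource. In the example of part (b), an SR encoder must in effect choose one level of information density in advance, and a bounded number of extra bits does not compensate for this.

\begin{remark}\label{rem:pointwise}
The rounding in \cite{ofb} satisfies the pointwise inequality $\widehat V\ge(1-1/e)(N\circ W)$. No pointwise inequality with a positive universal constant holds for noisy resources. We verify this at the end of Appendix \ref{app:side}.
\end{remark}

\section{Results on Entanglement and Hardness}\label{sec:opt}

We first associate a resource and a target with a set system and bound the success probability of SR codes between two such channels. We then construct suitable systems from constraint satisfaction problems.

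\subsection{Channels Defined by Set Systems}

\begin{definition}
An \emph{$(M,\Delta,\eta)$-system} is an indexed family $\mathcal A$ of subsets of a finite probability space $(U,\mu)$ of full support such that:
\begin{itemize}
\item each member has measure $1/M$, where $M$ is an integer;
\item each point lies in exactly $\Delta$ members, so that $|\mathcal A|=\Delta M$;
\item any two distinct members intersect in measure at most $\eta/M$.
\end{itemize}
It defines the channels
\begin{align*}
W_{\mathcal A}(u|A)\coloneqq M\mu(u)\one\{u\in A\},\qquad V_{\mathcal A}(A|u)\coloneqq\one\{u\in A\}/\Delta.
\end{align*}
The system is \emph{$\epsilon$-uncoverable} if, for every $m\ge0$, the union of any $m$ members has measure at most $1-e^{-m/M}+\epsilon$. It is \emph{$\mathsf A$-perfect} if protocols of type $\mathsf A$ convert $W_{\mathcal A}$ exactly into $\id_M$ and $\id_M$ exactly into $V_{\mathcal A}$.
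\end{definition}

\begin{remark}\label{rem:copies}
The disjoint union of $c$ equally weighted copies of an $(M,\Delta,\eta)$-system is a $(cM,\Delta,\eta)$-system. This operation preserves $\epsilon$-uncoverability, since $1-e^{-t}$ is concave. It preserves perfection, since it tensors both channels with $\id_c$.
\end{remark}

\begin{lemma}\label{lem:two}
Let $\mathcal A$ be an $(M,\Delta,\eta')$-system and $\mathcal B$ an $(M,\Delta',\eta)$-system, both $\epsilon$-uncoverable. Then for every integer $\ell\ge1$,
\begin{align*}
\Suc_{\SR}(W_{\mathcal A},V_{\mathcal B})\le\frac12+2\epsilon+\frac1\ell+\ell\eta\Delta.
\end{align*}
\end{lemma}
\textit{Proof:} See Appendix \ref{app:two}. The last term couples the degree of $\mathcal A$ with the intersections of $\mathcal B$. Some such term is necessary: the point-line system of a projective plane gives isomorphic channels $W_{\mathcal A}$ and $V_{\mathcal A}$.

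\subsection{Construction from Constraint Systems}

We use two kinds of constraint systems. The \emph{coloring system} of a graph has a ternary variable for each vertex and an inequality constraint for each edge. The \emph{magic square} \cite{mermin,peres} has a $3\times3$ array of $\pm1$ variables. It requires product $+1$ in each row and in the first two columns, and product $-1$ in the third column. A constraint system is \emph{$\gamma$-far} if every assignment violates at least a $\gamma$ fraction of its constraints. The magic square is $1/6$-far, because the row constraints and the column constraints prescribe opposite values for the product of all nine variables.

We need two published results.

\begin{proposition}[Petrank \cite{petrank}]\label{prop:petrank}
There is $\gamma_0>0$ such that it is NP-hard to distinguish $3$-colorable graphs from graphs whose coloring system is $\gamma_0$-far.
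\end{proposition}

\begin{proposition}[Raz \cite{raz}]\label{prop:raz}
For every $\gamma>0$ and integer $d$ there is $\lambda<1$ with the following property. If a two-prover one-round game has at most $d$ answers per question and classical value at most $1-\gamma$, then its $b$-fold parallel repetition has classical value at most $\lambda^b$.
\end{proposition}

\begin{lemma}\label{lem:constr}
Fix $\gamma>0$ and an integer $k\ge2$. There are a constant $\Delta_{\gamma,k}$ and a polynomial-time algorithm that maps a constraint system $\Phi$ of either kind to an $(M,\Delta,2/k)$-system with $\Delta\le\Delta_{\gamma,k}$. This system is
\begin{enumerate}
\item[(i)] $(3/k)$-uncoverable if $\Phi$ is $\gamma$-far;
\item[(ii)] SR-perfect if $\Phi$ is the coloring system of a $3$-colorable graph;
\item[(iii)] EA-perfect if $\Phi$ is the magic square.
\end{enumerate}
\end{lemma}
\textit{Proof:} See Appendix \ref{app:constr}.

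\subsection{Optimality of the Constants}

\begin{theorem}\label{thm:tight}
Fix any $\epsilon\in(0,1/2)$.
\begin{enumerate}
\item[(a)] There are channels $W$ and $V$ with $\Suc_{\EA}(W,V)=1$ and $\Suc_{\SR}(W,V)\le\frac12+\epsilon$.
\item[(b)] Given $W$ and $V$, it is NP-hard to distinguish $\Suc_{\SR}(W,V)=1$ from $\Suc_{\SR}(W,V)\le\frac12+\epsilon$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Let $\gamma=\min\{\gamma_0,1/6\}$. Choose integers, in this order, with
\begin{align*}
k_1\ge18/\epsilon,\qquad\ell\ge3/\epsilon,\qquad k_2\ge\max\{k_1,\,6\ell\Delta_{\gamma,k_1}/\epsilon\}.
\end{align*}
They do not depend on $\Phi$. Apply Lemma \ref{lem:constr} to $\Phi$ with $k=k_1$ and with $k=k_2$, and call the resulting size parameters $M_1$ and $M_2$. Let $\mathcal A$ consist of $M_2$ copies of the first system and $\mathcal B$ of $M_1$ copies of the second. Both have parameter $M=M_1M_2$. Put $W=W_{\mathcal A}$ and $V=V_{\mathcal B}$.

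If $\Phi$ is $\gamma$-far, Remark \ref{rem:copies} and Lemma \ref{lem:two} give
\begin{align*}
\Suc_{\SR}(W,V)\le\frac12+\frac6{k_1}+\frac1\ell+\frac{2\ell\Delta_{\gamma,k_1}}{k_2}\le\frac12+\epsilon.
\end{align*}
If both systems are $\mathsf A$-perfect, composing the conversions $W\to\id_M\to V$ gives $\Suc_{\mathsf A}(W,V)=1$. Part (a) follows by taking $\Phi$ to be the magic square. Part (b) follows from Proposition \ref{prop:petrank}.
\end{IEEEproof}

Theorems \ref{thm:half} and \ref{thm:tight} give $c_1=1/2$. They also identify $1/2$ as the approximation threshold for $\Suc_{\SR}$, since the polynomial-time computable number $\Suc_{\NS}/2$ lies between $\Suc_{\SR}/2$ and $\Suc_{\SR}$. A single set system gives the corresponding statements when one channel is noiseless.

\begin{theorem}\label{thm:ends}
Fix any $\epsilon\in(0,1/e)$.
\begin{enumerate}
\item[(a)] There are $W$, $V$ and $M$ with $\Suc_{\EA}(W,\id_M)=\Suc_{\EA}(\id_M,V)=1$ such that $\Suc_{\SR}(W,\id_M)$ and $\Suc_{\SR}(\id_M,V)$ are both at most $1-\frac1e+\epsilon$.
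\item[(b)] Given $V$ and $M$, it is NP-hard to distinguish $\Suc_{\SR}(\id_M,V)=1$ from $\Suc_{\SR}(\id_M,V)\le1-\frac1e+\epsilon$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Let $\mathcal A$ be $\epsilon$-uncoverable, and consider deterministic codes $(f,g)$. For $W_{\mathcal A}\to\id_M$, the success probability averaged over the messages is $\sum_i\mu(f(i)\cap g^{-1}(i))\le\mu(\bigcup_if(i))$. For $\id_M\to V_{\mathcal A}$ with input $u\sim\mu$, the probability that the output contains $u$ is at most $\mu(\bigcup_ig(i))$. Both quantities are at most $1-1/e+\epsilon$. They are linear in the code and upper bound the worst-case success probability, so the same bound holds for every SR code. Now apply Lemma \ref{lem:constr} with $k\ge3/\epsilon$, to the magic square for (a) and to the graphs of Proposition \ref{prop:petrank} for (b).
\end{IEEEproof}

\section{Conclusion and Future Directions}\label{sec:concl}

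For finite classical channels, the non-signaling converse for interconversion is tight within a factor of exactly $2$. A large noiseless side channel of fixed size reduces this factor to $e/(e-1)$ in the limit, and no further. We have not determined $c_L$ exactly for $1<L<\infty$, nor whether entanglement can replace the box in Theorem \ref{thm:side}(b). Our guarantees are worst-case over channel pairs, so they do not determine the second-order rate of a given memoryless pair. It would also be interesting to find the optimal ratio between entanglement and non-signaling assistance for the interconversion of quantum channels.

\appendices

\section{Proof of Proposition \ref{prop:code}}\label{app:prop}

We include the finite form of the Poisson matching argument \cite{lia}. Let $P$ and $Q$ be distributions on a finite set, let $\{E_w\}$ be independent unit-mean exponentials, and let $P(u)Q(u)>0$. Put $m_w=\max\{P(w)/P(u),Q(w)/Q(u)\}$. Up to a null event, $u$ minimizes both $E_w/P(w)$ and $E_w/Q(w)$ if and only if $E_w>m_wE_u$ for all $w\ne u$. Conditioning on $E_u$ shows that this has probability
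\begin{align*}
\frac1{1+\sum_{w\ne u}m_w}\ge\frac1{1/P(u)+1/Q(u)}=\frac{P(u)Q(u)}{P(u)+Q(u)}.
\end{align*}
Apply this with $P=P_X\times F(\cdot|s)$, $Q=K(\cdot|y)\times Q_Z$ and $u=(x,z)$. The probability that the encoder on $s$ and the decoder on $y$ both select $(x,z)$ is at least
\begin{align*}
\frac{P_X(x)F(z|s)K(x|y)}{\Gamma(s,z)P_X(x)+K(x|y)}.
\end{align*}
The channel output depends on the shared randomness only through $x$. Multiplying by $W(y|x)$ and summing over $x$ and $y$ therefore gives \eqref{pointwise}.

\section{Proof of Theorem \ref{thm:half}}\label{app:half}

Let $N$ be an optimal NS protocol, and put $p=\Suc_{\NS}(W,V)$ and $\widetilde V=N\circ W$. Let $F(\cdot|s)$ be the function $\min\{V(\cdot|s),\widetilde V(\cdot|s)\}$ normalized to have total mass one. Each normalizing constant is at least $p$, so
\begin{align}
pF\le V\qquad\text{and}\qquad pF\le\widetilde V.\label{Fdef}
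\end{align}
Define $\theta(s,z)\coloneqq pF(z|s)/\widetilde V(z|s)\in[0,1]$, with $0/0=0$.

\textit{Step 1: The code for a given prior.} Fix a prior $\pi$ of full support on $\mathcal S$, and define
\begin{align*}
J(s,x,y,z)\coloneqq\frac1p\,\pi(s)N(x,z|s,y)W(y|x)\theta(s,z).
\end{align*}
Its $(s,z)$-marginal is $J_{SZ}=\pi\times F$, so $J$ is a probability distribution. Set
\begin{align*}
P_X(x)&\coloneqq\sum_s\pi(s)N_X(x|s),&Q_Y&\coloneqq J_Y,\\
Q_Z(z)&\coloneqq\sum_yQ_Y(y)N_Z(z|y),&\Lambda(x,y)&\coloneqq\frac{W(y|x)}{p\,Q_Y(y)},
\end{align*}
where $\Lambda$ is defined when $Q_Y(y)>0$. Introduce the reference distribution
\begin{align*}
R(s,x,y,z)\coloneqq\pi(s)N(x,z|s,y)Q_Y(y).
\end{align*}
The constraints \eqref{ns} give $R_{XY}=P_X\times Q_Y$ and $R_{SZ}=\pi\times Q_Z$. Also $J\ll R$, with $dJ/dR=\theta\Lambda$. In particular, $F(\cdot|s)\ll Q_Z$ for every $s$, and
\begin{align}
\Gamma(s,z)=\frac{J_{SZ}(s,z)}{R_{SZ}(s,z)}=\E_R[\theta\Lambda\mid S=s,Z=z].\label{condexp}
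\end{align}
Let $K(x|y)\coloneqq J_{XY}(x,y)/Q_Y(y)$ when $Q_Y(y)>0$, and choose $K(\cdot|y)$ arbitrarily otherwise. We use the $(P_X,Q_Z,F,K)$ Poisson code and denote its induced channel by $\widehat V_\pi$.

\textit{Step 2: A pointwise bound.} Suppose $J_{XY}(x,y)>0$. Since $\theta\le1$, we have $K(x|y)/P_X(x)\le\Lambda(x,y)$. By the definitions, $W(y|x)K(x|y)=p\,\Lambda(x,y)J_{XY}(x,y)$. The corresponding term in \eqref{pointwise} therefore satisfies
\begin{align*}
\frac{W(y|x)K(x|y)}{K(x|y)/P_X(x)+\Gamma(s,z)}\ge p\,J_{XY}(x,y)\,\frac{\Lambda(x,y)}{\Lambda(x,y)+\Gamma(s,z)}.
\end{align*}
Summing over these pairs gives, whenever $F(z|s)>0$,
\begin{align}
\widehat V_\pi(z|s)\ge p\,F(z|s)\,h_\pi(s,z),\qquad h_\pi(s,z)\coloneqq\sum_{x,y}J_{XY}(x,y)\frac{\Lambda(x,y)}{\Gamma(s,z)+\Lambda(x,y)}\in[0,1].\label{hbound}
\end{align}
We set $h_\pi(s,z)=0$ when $F(z|s)=0$.

\textit{Step 3: Symmetrization.} Fix $a>0$. On $[0,\infty)$, the function $t/(a+t)$ is increasing and the function $t^2/(a+t)$ is convex. Hence
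\begin{align*}
\E_J\!\left[\frac\Lambda{a+\Lambda}\right]\ge\E_J\!\left[\frac{\theta\Lambda}{a+\theta\Lambda}\right]=\E_R\!\left[\frac{(\theta\Lambda)^2}{a+\theta\Lambda}\right]\ge\E_R\!\left[\frac{\Gamma^2}{a+\Gamma}\right]=\E_J\!\left[\frac\Gamma{a+\Gamma}\right],
\end{align*}
where the second inequality is Jensen's inequality applied to \eqref{condexp}. Define $g_\pi(s)\coloneqq\sum_zF(z|s)h_\pi(s,z)\in[0,1]$. Let $\Gamma_1$ and $\Gamma_2$ be independent copies of $\Gamma(S,Z)$ under $J$; they are positive almost surely. Taking $a=\Gamma_1$ above and averaging gives
\begin{align}
\sum_s\pi(s)g_\pi(s)\ge\E\!\left[\frac{\Gamma_2}{\Gamma_1+\Gamma_2}\right]=\frac12.\label{avg}
\end{align}

\textit{Step 4: Uniformity over the inputs.} We use multiplicative weights \cite{ahk}. Let $\delta\le1/2$ be the reciprocal of an integer, and let $T=1+\lceil\delta^{-2}\log|\mathcal S|\rceil$. Start with $w_1\equiv1$. In round $t\in[T]$, let $\pi_t$ be proportional to $w_t$, let $\bar g_t$ be $g_{\pi_t}$ rounded down to a multiple of $\delta$, and set $w_{t+1}(s)=w_t(s)(1-\delta\bar g_t(s))$.

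By \eqref{avg}, each round multiplies the total weight by at most $\exp(-\delta(\frac12-\delta))$. Since $\log(1-x)\ge-x-x^2$ on $[0,1/2]$, every $s$ satisfies
\begin{align*}
\exp\Big(-\delta(1+\delta)\sum_t\bar g_t(s)\Big)\le w_{T+1}(s)\le|\mathcal S|\exp\big(-T\delta(\tfrac12-\delta)\big).
\end{align*}
It follows that
\begin{align*}
\frac1T\sum_tg_{\pi_t}(s)\ge\frac{1/2-2\delta}{1+\delta}\ge\frac12-3\delta\qquad\text{for every }s.
\end{align*}
Let the shared randomness choose $t$ uniformly, and run the code for $\pi_t$. By \eqref{hbound}, the induced channel is at least $pF\cdot\frac1T\sum_th_{\pi_t}$ pointwise. By \eqref{Fdef}, this function is at most $V$. The success probability is therefore at least $p(\frac12-3\delta)$. Letting $\delta\to0$ proves the inequality in the theorem.

For the algorithm, take $\delta=1/\max\{2,\lceil3/\epsilon\rceil\}$. The protocol $N$ is found by linear programming. Each $w_t(s)$ is a product of at most $T$ multiples of $\delta^2$. Every other quantity is given by one of the explicit rational formulas above in terms of $N$, $W$, $V$ and $w_t$. Thus all bit lengths and the running time are polynomial.

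\section{Proof of Theorem \ref{thm:side}}\label{app:side}

\subsection{Proof of Part (a)}

Let $N$, $p$, $\widetilde V$ and $F$ be as in \eqref{Fdef}. For real $M\ge1$, consider the channel coding program
\begin{align}
\sigma(M)&\coloneqq\max\Big\{\sum_{x,y}W(y|x)t(x,y):\ 0\le t(x,y)\le P(x),\ \sum_xt(x,y)\le\frac1M\text{ for all }y\Big\}\label{primal}\\
&=\min_{\tau\ge0}\Big\{\frac1M\sum_y\tau(y)+\max_x\sum_y\big(W(y|x)-\tau(y)\big)^+\Big\}.\label{dual}
\end{align}
The maximum is over $t$ and distributions $P$ on $\mathcal X$, and the equality is linear programming duality. The function $\sigma$ is continuous, with $\sigma(1)=1$ and $\sigma(M)\le|\mathcal Y|/M$.

Put $n=\lceil\sqrt L\rceil$ and $i_0=\lceil n/e\rceil+1$. If $i_0\ge n$, then $1-1/e-2/n\le0$ and the claim is trivial, so assume $i_0<n$. For $i_0\le i\le n-1$, choose $M_i$ with $\sigma(M_i)=ip/n$. Let $(P_i,t_i)$ and $\tau_i$ be optimal in \eqref{primal} and \eqref{dual}. Since $\sigma(M_i)<1$, the function $\tau_i$ is not identically zero, and we may define
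\begin{align*}
Q_i(z)\coloneqq\frac{\sum_y\tau_i(y)N_Z(z|y)}{\sum_y\tau_i(y)},\qquad B_i(s)\coloneqq\{z:F(z|s)>M_iQ_i(z)\}.
\end{align*}
Then $Q_i(B_i(s))\le1/M_i$. Using $W\le(W-\tau_i)^++\tau_i$ and the constraints \eqref{ns},
\begin{align*}
pF(B_i(s)|s)\le\widetilde V(B_i(s)|s)&\le\sum_xN_X(x|s)\sum_y\big(W(y|x)-\tau_i(y)\big)^++Q_i(B_i(s))\sum_y\tau_i(y)\\
&\le\sigma(M_i)=\frac{ip}n.
\end{align*}
So $F(\cdot|s)$ has mass at least $(n-i)/n$ outside $B_i(s)$. For $i=n-1,n-2,\dots,i_0$ in turn, remove from $F(\cdot|s)$ a nonnegative piece $F_i(\cdot|s)$ of mass $1/n$ supported outside $B_i(s)$. This is possible because the earlier pieces have total mass $(n-1-i)/n$. We obtain
\begin{align*}
\sum_iF_i\le F\qquad\text{and}\qquad nF_i(z|s)\le nM_iQ_i(z).
\end{align*}

Code $i$ is the following Poisson code for $W\otimes\id_L$. The input law is $P_i$ times the uniform law on $[L]$, the reference law is $Q_i$, and the encoder kernel is $nF_i$. On output $(y,\kappa)$, the decoder kernel gives the input $(x,\kappa)$ probability at least $M_it_i(x,y)$; such a kernel exists by \eqref{primal}. For this code $\Gamma\le nM_i$. Proposition \ref{prop:code} and $t_i\le P_i$ give
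\begin{align*}
\widehat V_i(z|s)\ge nF_i(z|s)\sum_{x,y}P_i(x)W(y|x)\frac{Lt_i(x,y)}{Lt_i(x,y)+nP_i(x)}\ge nF_i(z|s)\,\frac L{L+n}\,\sigma(M_i)=\frac{ipL}{L+n}F_i(z|s).
\end{align*}
We have $\sum_{i=i_0}^{n-1}1/i\le\log\frac{n-1}{i_0-1}\le1$. Use code $i$ with probability $1/i$, and any code with the remaining probability. The induced channel is at least $\frac{pL}{L+n}\sum_iF_i$, and this function is at most $V$. Hence the success probability is at least
\begin{align*}
p\,\frac L{L+n}\cdot\frac{n-i_0}n\ge p\Big(1-\frac1e-\frac2n-\frac nL\Big)\ge p\Big(1-\frac1e-\frac4{\sqrt L}\Big).
\end{align*}

\subsection{Proof of Part (b)}

Fix integers $n,\rho\ge2$, and let $m_i=\rho^{2i}$ for $i\in[n]$. The resource has input alphabet $[m_n]$. It draws $I$ uniformly from $[n]$, draws a uniformly random function $H:[m_n]\to\mathbb Z_{m_I}$ with fibers of equal size, and outputs $(I,H,H(x))$. The target has input $s\in\prod_{j=1}^n\mathbb Z_{m_j}$. It draws $j$ uniformly from $[n]$ and outputs $(j,s_j)$.

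Consider the box that, on inputs $s$ and $y=(i,h,\beta)$, outputs a uniform $x$ and $z=(i,s_i+\beta-h(x))$. The law of $x$ does not depend on $y$. The law of $z$ does not depend on $s$, since $h(x)$ is uniform. When the box is connected to $W$ we have $\beta=h(x)$, so it induces $V$ exactly. Thus $\Suc_{\NS}(W,V)=1$.

Now let $S$ be uniform, and let $0\le r_1\le\dots\le r_n\le1$. An output is \emph{correct at level $j$} if it equals $(j,S_j)$. It then earns reward $r_j$, and all other outputs earn zero. We claim that every SR code for $W\otimes\id_L$ satisfies
\begin{align}
\E[\text{reward}]\le\max_{t\in[n]}r_t\frac{n-t+1}n+\xi,\qquad\xi\coloneqq\frac n\rho+n\sqrt{\frac{2L}\rho}.\label{reward}
\end{align}
By linearity, we may assume that the code is deterministic. Let $U=f(S)\in[m_n]\times[L]$ be the channel input. Let $t(U)\ge0$ be the integer with
\begin{align*}
\rho^{-2t(U)-1}<P_U(U)\le\rho^{-2t(U)+1}.
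\end{align*}
We bound two exceptional events.

\textit{A correct output at a level $j>t(U)$.} Here $P_U(U)>\rho/m_j$, and fewer than $m_j/\rho$ inputs satisfy this inequality. Given $(I,H)$, each input determines one output, and $S_j$ is uniform. The event therefore has probability at most $1/\rho$ for each $j$, and at most $n/\rho$ in total.

\textit{A correct output with $I<t(U)$.} We use the second-moment argument of the leftover hash lemma \cite{ill}. Condition on $I=i$ and fix a level $j$. On this event $P_U(U)\le1/(\rho m_i)$, so define
\begin{align*}
w_v(u)\coloneqq\Pr(U=u,S_j=v)\,\one\{P_U(u)\le1/(\rho m_i)\}.
\end{align*}
Given $H$, the channel output sorts the inputs into $Lm_i$ classes $C$. Two distinct inputs fall in the same class with probability at most $1/m_i$. By the Cauchy--Schwarz inequality, the probability of the event at level $j$ is at most
\begin{align*}
\E\sum_C\max_v\sum_{u\in C}w_v(u)&\le\Big(Lm_i\,\E\sum_C\sum_v\Big(\sum_{u\in C}w_v(u)\Big)^2\Big)^{1/2}\\
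&\le\Big(Lm_i\sum_v\Big[\sum_uw_v(u)^2+\frac1{m_i}\Big(\sum_uw_v(u)\Big)^2\Big]\Big)^{1/2}\le\Big(\frac L\rho+\frac L{m_j}\Big)^{1/2}.
\end{align*}
Summing over $j$ gives at most $n\sqrt{2L/\rho}$.

Outside these two events, a correct output has level $j\le t(U)\le I$ and earns at most $r_{t(U)}$. Since $I$ is independent of $U$, the claim \eqref{reward} follows.

Choose $r_j=\min\{1,\frac n{e(n-j+1)}\}$, so that the maximum in \eqref{reward} is at most $1/e$. For any reward function $r$ with values in $[0,1]$, we have $\min\{V,\widehat V\}\le r\widehat V+(1-r)V$ pointwise. Summing over $z$ and averaging over $S$ gives
\begin{align*}
\Suc_{\SR}(W\otimes\id_L,V)&\le\frac1e+\xi+\frac1n\sum_{l=1}^n\Big(1-\frac n{el}\Big)^+\\
&\le\frac1e+\xi+\frac1n+\int_{1/e}^1\Big(1-\frac1{eu}\Big)du=1-\frac1e+\frac1n+\xi.
\end{align*}
Taking $n$ large and then $\rho$ large proves part (b).

To verify Remark \ref{rem:pointwise}, take $r_j=1/(n-j+1)$ in \eqref{reward}. If $\widehat V\ge cV$ pointwise, then $c\sum_{l=1}^n1/l\le1+n\xi$. For $\rho$ large this forces $c\le2/\log n$, and $n$ is arbitrary.

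\section{Proof of Lemma \ref{lem:two}}\label{app:two}

Let $\mu$ and $\nu$ be the measures underlying $\mathcal A$ and $\mathcal B$. The distribution $V_{\mathcal B}(\cdot|s)$ is supported on the members containing $s$. So the success probability of a code is at most the probability that its output contains $S\sim\nu$. This probability is linear in the code, and it suffices to bound it for deterministic maps $f$ and $g$. For these it equals
\begin{align*}
\Theta\coloneqq M\sum_{A\in\mathcal A,\,B\in\mathcal B}\alpha(A,B)\beta(A,B),
\end{align*}
where $\alpha(A,B)\coloneqq\nu(f^{-1}(A)\cap B)$ and $\beta(A,B)\coloneqq\mu(g^{-1}(B)\cap A)$. Note that $M\sum_B\beta(A,B)=1$ for each $A$.

\textit{Step 1: Reduction to disjoint sets.} For each $A$, list the $\ell$ members $B$ with the largest values of $\alpha(A,B)$, or all members if there are fewer than $\ell$. For a listed $B$, let $C(A,B)$ be the set of points of $f^{-1}(A)\cap B$ that lie in no earlier member of the list. For an unlisted $B$, let $C(A,B)=\varnothing$. The sets $C(A,B)$ are pairwise disjoint over all pairs $(A,B)$.

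A listed $B$ satisfies $\alpha(A,B)\le\nu(C(A,B))+\ell\eta/M$ by the intersection bound. For an unlisted $B$, the value $\alpha(A,B)$ is at most the average over the list, and hence at most $\nu(f^{-1}(A))/\ell+\ell\eta/M$. In both cases,
\begin{align*}
\alpha(A,B)\le\nu(C(A,B))+\frac{\nu(f^{-1}(A))}\ell+\frac{\ell\eta}M.
\end{align*}
Put $c_B=\sum_A\nu(C(A,B))$ and $d_B=\max_A\beta(A,B)$. Since $|\mathcal A|=\Delta M$, we get
\begin{align}
\Theta\le M\sum_Bc_Bd_B+\frac1\ell+\ell\eta\Delta.\label{theta}
\end{align}

\textit{Step 2: A bound on the squares.} The numbers $c_B$ are the measures of disjoint sets, each contained in a member of $\mathcal B$. The numbers $d_B$ are the measures of disjoint sets, each contained in a member of $\mathcal A$. Let $e_1\ge e_2\ge\cdots$ be either sequence in decreasing order, padded with zeros. Then $e_1\le1/M$, and uncoverability gives $\sum_{i\le m}e_i\le1-e^{-m/M}+\epsilon$ for every $m$.

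Let $\phi_i=e^{-(i-1)/M}-e^{-i/M}$, so that $\sum_{i\ge1}\phi_i^2=\tanh\frac1{2M}\le\frac1{2M}$. Summation by parts gives
\begin{align*}
\sum_ie_i^2=\sum_m(e_m-e_{m+1})\sum_{i\le m}e_i\le\sum_ie_i\phi_i+\epsilon e_1\le\frac12\sum_ie_i^2+\frac1{4M}+\frac\epsilon M.
\end{align*}
Hence $M\sum_ie_i^2\le\frac12+2\epsilon$ for both sequences. Substituting $c_Bd_B\le(c_B^2+d_B^2)/2$ in \eqref{theta} completes the proof.

\section{Proof of Lemma \ref{lem:constr}}\label{app:constr}

Let $\Sigma_c$ be the set of satisfying assignments of a constraint $c$. All $\Sigma_c$ have the same size, $6$ for a coloring system and $4$ for the magic square. Under a uniform element of $\Sigma_c$, each variable of $c$ is uniform on its domain.

In the \emph{basic game}, the first prover receives a uniform constraint $c$ and answers with an element of $\Sigma_c$. The second receives a uniform variable of $c$ and answers with a value. They win if the answers agree. If $\Phi$ is $\gamma$-far, the value is at most $1-\gamma/3$. By Proposition \ref{prop:raz}, there is $b=b(\gamma,k)$ such that the $b$-fold repetition then has value at most $k^{-7}$.

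\textit{The smooth game.} The long question $q$ is uniform on the set $\mathcal Q$ of $kb$-tuples of constraints. Its answer set is $\Sigma_q\coloneqq\prod_{t=1}^{kb}\Sigma_{q(t)}$, whose size $\Delta\le6^{kb}$ does not depend on $q$. To form the short question $v$, split the positions into $b$ blocks of size $k$. In each block, choose one position uniformly and replace its constraint by a uniform variable of that constraint. Let $\mathcal L_v$ be the corresponding answer set, whose elements we call labels. Restriction gives a map $\pi_{q,v}:\Sigma_q\to\mathcal L_v$, and the provers win with answers $a$ and $\ell$ if $\pi_{q,v}(a)=\ell$. We use three facts.
\begin{itemize}
\item Every fiber of $\pi_{q,v}$ has size $\Delta/|\mathcal L_v|$.
\item For fixed $q$ and $a\ne a'$, we have $\pi_{q,v}(a)=\pi_{q,v}(a')$ with probability at most $1/k$. Indeed, a position where $a$ and $a'$ differ is replaced with probability $1/k$.
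\item If $\Phi$ is $\gamma$-far, the value is at most $k^{-7}$. Indeed, after conditioning on the replaced positions and on the constraints elsewhere, a strategy yields one for the $b$-fold repeated basic game.
\end{itemize}

\textit{The set system.} A point is a tuple $u=(v,q_1,\dots,q_k,\omega)$. Under $\mu$, the question $v$ has its marginal law, and $q_1,\dots,q_k$ are independent with the conditional law of $q$ given $v$. The map $\omega:\mathcal L_v\to[k]$ is uniformly random. We keep only the points of positive probability. For $j\in[k]$, $q\in\mathcal Q$ and $a\in\Sigma_q$, define
\begin{align*}
A_{j,q,a}\coloneqq\{u:\ q_j=q,\ \omega(\pi_{q,v}(a))=j\}.
\end{align*}
Since $k$ and $b$ are constants, this system can be computed in polynomial time.

Each member has measure $1/M$, where $M=k|\mathcal Q|$. Given a point, each label $\ell\in\mathcal L_v$ contributes the $\Delta/|\mathcal L_v|$ members with $j=\omega(\ell)$, $q=q_j$ and $\pi_{q,v}(a)=\ell$. So each point lies in exactly $\Delta$ members. Two distinct members intersect as follows.
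\begin{itemize}
\item If their indices $j$ differ, the intersection has measure at most $1/(|\mathcal Q|k^2)$.
\item If they have the same $j$ and different $q$, they are disjoint.
\item If they have the same $(j,q)$, the second fact bounds the measure by $2/(|\mathcal Q|k^2)$.
\end{itemize}
Thus we have an $(M,\Delta,2/k)$-system, and we may take $\Delta_{\gamma,k}=6^{kb}$.

\textit{Proof of (i).} Fix $m$ members, and let $\mathcal T(j,q)$ be the set of answers $a$ for which $A_{j,q,a}$ is among them. For $r=(v,q_1,\dots,q_k)$, put $n(r)=\sum_j|\mathcal T(j,q_j)|$. Then $\E[n(r)]=km/M$. Say that $j\ne j'$ \emph{collide} at $r$ if some answer in $\mathcal T(j,q_j)$ and some answer in $\mathcal T(j',q_{j'})$ restrict to the same label.

If there is no collision at $r$, the point $(r,\omega)$ is uncovered exactly when each of at most $n(r)$ labels avoids one prescribed value of $\omega$. This has conditional probability at least $(1-1/k)^{n(r)}$. Hence the uncovered measure is at least
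\begin{align}
\E\big[(1-1/k)^{n(r)}\big]-\Pr\big(\text{collision},\ n(r)\le k^2\big)-(1-1/k)^{k^2}.\label{uncov}
\end{align}
We bound the three terms in turn. Let $t=m/M$ and $c=-k\log(1-1/k)\in[1,k/(k-1)]$. By Jensen's inequality, the first term is at least
\begin{align*}
e^{-ct}\ge e^{-t}-(c-1)te^{-t}\ge e^{-t}-1/k.
\end{align*}
For the second term, fix $j\ne j'$ and consider the following strategy. The first prover answers $q$ with a uniform element of $\mathcal T(j,q)$. The second prover samples $q'$ from the conditional law given $v$, and answers with the restriction of a uniform element of $\mathcal T(j',q')$. A prover whose list is empty answers arbitrarily. This strategy wins with probability at least $k^{-4}\Pr(j,j'\text{ collide},\ n(r)\le k^2)$. By the third fact and a union bound, the second term is at most $k^2\cdot k^4\cdot k^{-7}=1/k$. The third term is at most $e^{-k}\le1/k$. So \eqref{uncov} is at least $e^{-m/M}-3/k$, which proves (i).

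\textit{Proof of (ii) and (iii).} In each case we exhibit a shared resource with the following property:
\begin{itemize}
\item[$(*)$] For every pair $(q,v)$ of positive probability, a party holding $q$ and a party holding $v$ obtain answers $a$ and $\ell$ such that $a$ is uniform on $\Sigma_q$ and $\ell=\pi_{q,v}(a)$. Either party may hold $q$.
\end{itemize}
For a $3$-colorable graph, fix a proper coloring and share an independent uniform permutation of the colors for each of the $kb$ positions. Both parties answer according to the permuted colorings. The permutations act transitively on the six proper colorings of an edge, so $(*)$ holds.

For the magic square, use the standard perfect strategy \cite{mermin,peres,chtw} at each position. The parties share two maximally entangled pairs of qubits. One measures the Mermin--Peres observables named in its question, and the other measures their transposes. The outcomes agree on common variables. The three observables of a constraint commute and have four one-dimensional joint eigenspaces, one for each satisfying assignment. The outcome on a constraint is therefore uniform, and $(*)$ holds.

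It remains to derive the two exact conversions from $(*)$. Identify the $M$ messages with the pairs $(j,q)$.

To convert $W_{\mathcal A}$ into $\id_M$, the sender with message $(j,q)$ obtains $a$ and transmits $A_{j,q,a}$. The receiver observes a point $(v,q_1,\dots,q_k,\omega)$ of this set and obtains $\ell=\pi_{q,v}(a)$. Then $\omega(\ell)=j$ and $q_j=q$, so the message is recovered with certainty.

To convert $\id_M$ into $V_{\mathcal A}$, the sender with input $u=(v,q_1,\dots,q_k,\omega)$ obtains $\ell$, sets $j=\omega(\ell)$ and transmits $(j,q_j)$. The receiver obtains an answer $a$ to $q_j$ and outputs $A_{j,q_j,a}$. By $(*)$, the output equals a given member $A_{j,q,a}$ with probability $1/\Delta$ if $q=q_j$ and $\omega(\pi_{q,v}(a))=j$, and with probability zero otherwise. This is $V_{\mathcal A}(A_{j,q,a}|u)$.

\end{document}
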